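\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{problem}{\sc Problem}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title[Two converse theorems on time and band limiting]{Proof of two converse theorems on time and band limiting for orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The time and band limiting matrices of the classical orthogonal polynomials commute with tridiagonal matrices. Under Carleman's condition, we prove the converse for all measures whose support has a finite endpoint that is not isolated. For measures with almost everywhere positive density on a bounded interval, we also determine when the property holds for one given band.
\end{abstract}
\maketitle

\section{Introduction and main results}
Let $\mu$ be a positive measure on $\mathbb{R}$ with infinite support and finite moments $m_d$, and let $(p_n)_{n\geq0}$ be its orthonormal polynomials. The time and band limiting matrices of $\mu$ are
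\begin{align*}
M_N(\Omega)=\left(\int_{(-\infty,\Omega]}p_m\,p_n\,d\mu\right)_{m,n=0}^N,\quad \Omega\in\mathbb{R}.
\end{align*}
They are the analogues of the integral operator whose eigenfunctions are the prolate spheroidal wave functions (see \cite{S83}), and they govern the entanglement of free fermion chains (see \cite{CNV19}). We call $\mu$ \emph{prolate at $\Omega$} if, for infinitely many $N$, $M_N(\Omega)$ commutes with a real symmetric tridiagonal matrix that is not a multiple of the identity. Throughout, $\PP$ is the space of real polynomials, $\PP_N$ consists of those of degree at most $N$, and $X$ is multiplication by $x$. Extending results of Gr\"unbaum \cite{G83} and Perlstadt \cite{P84}, Perline gave the following construction in 1987 (see \cite{P87} and \cite{GVZ18}):

\begin{theorem}\label{P}
Suppose that $\Lambda p_n=\lambda_np_n$ for all $n$, where either $\mu$ is a Jacobi, Laguerre or Hermite measure and $\Lambda$ is its second order differential operator, or $\mu$ is discrete and $\Lambda$ is a difference operator that couples only neighbouring atoms. Put $\omega=\Omega$ in the first case. In the second, let $\omega$ be the midpoint of the two neighbouring atoms separated by $\Omega$. Then
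\begin{align*}
(X-\omega)\Lambda+\Lambda(X-\omega)-(\lambda_N+\lambda_{N+1})X
\end{align*}
preserves $\PP_N$, and its matrix in the basis $p_0,\dots,p_N$ is symmetric, is tridiagonal and commutes with $M_N(\Omega)$.
\end{theorem}

The search for such commuting operators gave rise to the bispectral problem \cite{DG86}, and bispectrality is now known to produce them in great generality (see \cite{CY20}). The opposite implication is much less understood.

\begin{problem}\label{Q}
Determine the prolate measures. In particular, is a second order equation $\Lambda p_n=\lambda_np_n$ necessary for the commuting matrices to exist?
\end{problem}

For translation invariant kernels, the corresponding question is treated in \cite{G81} and \cite{GH21}. For orthogonal polynomials we know of no earlier converse to Theorem \ref{P}. Results of Bochner type, including the recent solution of the Bochner--Krall problem \cite{CS26}, do not apply, because they start from an equation satisfied by the polynomials. Our first theorem concerns a single band.

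\begin{theorem}\label{A}
Suppose that $\mu$ is supported on $[-1,1]$ and that its absolutely continuous part has a density which is positive almost everywhere on $[-1,1]$. Let $-1<\Omega<1$. Then $\mu$ is prolate at $\Omega$ if and only if
\begin{align}\label{gj}
d\mu=C(x)\,(1-x)^\alpha(1+x)^\beta|x-\Omega|^\gamma\,dx,\quad \alpha,\beta,\gamma>-1,
\end{align}
where $C$ is a positive constant on each of $(-1,\Omega)$ and $(\Omega,1)$. Consequently, $\mu$ is prolate at two distinct points of $(-1,1)$ if and only if it is a Jacobi measure.
\end{theorem}

Thus the answer to the question in Problem \ref{Q} is negative for one band and, in this class of measures, positive for two. Our second theorem assumes no density and allows unbounded support.

\begin{theorem}\label{B}
Suppose that $0$ is the least point of the support of $\mu$ and is not isolated in it, and that $\mu$ satisfies Carleman's condition $\sum_{d\geq1}m_d^{-1/(2d)}=\infty$. The following are equivalent:
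\begin{enumerate}
\item[(a)] $\mu$ is prolate at each point of some sequence of positive numbers tending to $0$;
\item[(b)] $\mu$ is prolate at every point;
\item[(c)] $\mu$ is a multiple of one of the measures
\begin{gather}\label{list}
\begin{gathered}
x^\alpha(\ell-x)^\beta dx\ \text{ on }(0,\ell),\qquad x^\alpha e^{-x/\ell}dx\ \text{ on }(0,\infty),\\[7pt]
\sum_{k\geq0}w_k\,\delta_{\ell q^k},\qquad w_k=\prod_{i=0}^{k-1}\frac{a-bq^i}{1-q^{i+1}},
\end{gathered}
\end{gather}
where $\ell>0$, $\alpha,\beta>-1$, $0<q<1$, $0\leq a<1$ and $b<a$.
\end{enumerate}
\end{theorem}

The measures \eqref{list} are those of the Jacobi, Laguerre and little $q$-Jacobi polynomials, the last including the little $q$-Laguerre ($b=0$) and $q$-Bessel ($a=0$) cases. The Hermite polynomials appear when the bands are symmetric. Indeed, if $\mu$ is even, then $(\int_{[-\Omega,\Omega]}p_{2m}p_{2n}\,d\mu)_{m,n=0}^N$ is the matrix $M_N(\Omega^2)$ of the image of $\mu$ under $x\mapsto x^2$. Suppose also that the support of $\mu$ is an interval and that $\sum m_{2d}^{-1/(2d)}=\infty$. By Theorem \ref{B}, these matrices have the commuting property for all $\Omega$ exactly for the generalized Gegenbauer and generalized Hermite weights $|x|^{2\alpha+1}(\ell-x^2)^\beta$ and $|x|^{2\alpha+1}e^{-x^2/\ell}$.

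Two cases of Problem \ref{Q} remain open. We do not treat supports in which each end is infinite or isolated, such as those of the Meixner and Hahn polynomials. If Carleman's condition is dropped from Theorem \ref{B}, our proof shows that the only further possibility in (a) is $m_{d+1}/m_d=\ell(q^{-d}-c)$ for all $d\geq1$, as for the $q$-Laguerre and Stieltjes--Wigert polynomials. We do not decide which measures with such moments are prolate.

The elimination step that gives \eqref{low} comes from the proof by Castillo and Mbouna \cite{CM22} of Ismail's conjectures on the Sonin--Hahn problem. Given an operator that links two sequences of orthogonal polynomials, they combine it with both recurrence relations, eliminate until a second order equation is left, and use an argument on zeros to free its coefficients from the degree. Here the commuting matrix gives an operator that acts by three terms on the orthogonal polynomials of $\mu$ and on those of its two restrictions. The new difficulty is that this operator is unknown. An argument on zeros frees it from $N$, and elimination then identifies it. The way we count zeros on two disjoint intervals goes back to Angelesco \cite{A19}. Cubic relations like those in Section \ref{secA} are known for the explicit operators of Theorem \ref{P} (see \cite{BTVZ19}), and equation \eqref{hankel} says that a Hankel matrix intertwines two banded matrices, a situation studied in \cite{G82}. The sufficiency of \eqref{gj} is a form of the classical double orthogonality of Heun polynomials (see \cite{Ar95}).

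\section{Proof of Theorem \ref{A}}\label{secA}
We shall use the following standard fact.
\begin{enumerate}
\item[(Z)] Let $\nu$ be a positive measure carried by an interval $I$, with at least $j$ points in its support. If $f\in\PP$ is orthogonal to $\PP_{j-1}$ with respect to $\nu$, then $f$ has at least $j$ distinct zeros in $I$.
\end{enumerate}
(Otherwise, let $g\in\PP_{j-1}$ have simple zeros exactly at the sign changes of $f$ in $I$. Then $fg$ has constant sign on $I$ and is not zero $\nu$-almost everywhere.)

Let $\mu_-$ and $\mu_+$ be the restrictions of $\mu$ to $(-\infty,\Omega]$ and $(\Omega,\infty)$. A linear map $S$ from $\PP$ or $\PP_N$ into $\PP$ is \emph{symmetric for $\nu$} if $\int f\,Sg\,d\nu=\int g\,Sf\,d\nu$ on its domain. It is \emph{doubly symmetric} if it is symmetric for $\mu_-$ and for $\mu_+$, and it has \emph{height $k$} if $\deg Sf\leq\deg f+k$ for all $f$. Note that if $S$ is doubly symmetric and vanishes on $\PP_{j-1}$, then $Sx^j$ is orthogonal to $\PP_{j-1}$ with respect to both $\mu_-$ and $\mu_+$.

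We first remove the dependence on $N$. This step is needed again in Section \ref{secB}, so we assume only that $\mu$ is prolate at $\Omega$, that $\mu_-$ has infinite support, and that the support of $\mu_+$ has at least two points. We claim that there is a doubly symmetric operator $T:\PP\to\PP$ of height $1$ such that
\begin{align}\label{norm}
T1=0,\quad Tx=(x-z_-)(x-z_+),\quad z_-\leq\Omega<z_+.
\end{align}

To begin with, a doubly symmetric map $S$ of height $1$ that vanishes on $\PP_1$ is zero. Indeed, if $S$ vanishes on $\PP_{j-1}$ with $j\geq2$, then $Sx^j$ has degree at most $j+1$ and, by (Z), at least $j+2$ zeros.

Now a symmetric tridiagonal matrix commuting with $M_N(\Omega)$ is the matrix, in the basis $p_0,\dots,p_N$, of a map $T_N:\PP_N\to\PP_N$ of height $1$ that is symmetric for $\mu$ and $\mu_-$, and hence doubly symmetric. Write $T_N1=ax+b$ and put $S=T_N-aX-b$, so that $S1=0$. If $Sx=0$, then $T_N=aX+b$, and since $T_N$ preserves $\PP_N$ it is scalar. So for nonscalar $T_N$ the polynomial $Sx$ is nonzero, and by (Z) it is a quadratic with one zero on each side. Rescale $S$ to make $Sx$ monic. The maps obtained in this way for two values of $N$ agree on $x$, because the difference of the two quadratics has degree at most one and, by (Z), two zeros. Hence they agree on their common domain, and together they define $T$. This proves the claim.

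Set
\begin{align*}
Tx^n=\tau_nx^{n+1}+\sigma_nx^n+\rho_nx^{n-1}+\cdots,\quad t_n=\tau_n-\tau_{n-1}.
\end{align*}
Let $\nu$ be one of $\mu_-$, $\mu$, $\mu_+$ with infinite support, and let $(P_n)_{n\geq0}$ be its monic orthogonal polynomials. Since $X$ and $T$ have height $1$ and are symmetric for $\nu$,
\begin{align}
\label{rec1}xP_n&=P_{n+1}+b_nP_n+c_nP_{n-1},\\[7pt]
\label{rec2}TP_n&=\tau_nP_{n+1}+s_nP_n+\tau_{n-1}c_nP_{n-1}.
\end{align}
Let $U_n$ be the sum of the zeros of $P_n$ and $V_n$ the sum of their squares, so that $P_n=x^n-U_nx^{n-1}+\frac12(U_n^2-V_n)x^{n-2}-\cdots$. We eliminate $P_{n+1}$ between \eqref{rec1} and \eqref{rec2}, and read off the coefficient of $P_n$ from the terms in $x^n$. This gives
\begin{align}\label{low}
(T-\tau_nX-\sigma_n-t_nU_n)P_n=-t_nc_nP_{n-1}.
\end{align}
For $n\geq2$, the terms in $x^{n-1}$ of \eqref{low} yield
\begin{align}\label{id}
\rho_n+(\sigma_n-\sigma_{n-1})U_n+\frac{t_n-t_{n-1}}2\,U_n^2+\frac{t_n+t_{n-1}}2\,V_n+t_nc_n=0.
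\end{align}
In this equation only $U_n$, $V_n$ and $c_n$ depend on $\nu$.

From now on $\mu$ is as in Theorem \ref{A}. Rakhmanov's theorem \cite{R83} states that if $\nu$ is supported on $[e,e']$ and its density is positive almost everywhere there, then $b_n\to(e+e')/2$ and $c_n\to(e'-e)^2/16$. Since $U_n=\sum_{j<n}b_j$ and $V_n=\sum_{j<n}b_j^2+2\sum_{0<j<n}c_j$, it follows that
\begin{align*}
\frac{U_n}n\to u=\frac{e+e'}2,\quad \frac{V_n}n\to v=u^2+\frac{(e'-e)^2}8.
\end{align*}
For $\mu_-$, $\mu$ and $\mu_+$ we have $u=(\Omega-1)/2$, $0$ and $(\Omega+1)/2$, respectively, and in all three cases
\begin{align*}
v=\tfrac12+\Omega u-\tfrac12u^2.
\end{align*}
For large $n$ the three values of $U_n$ are distinct. We eliminate $\rho_n$ and $\sigma_n-\sigma_{n-1}$ from the three equations \eqref{id} by taking the second divided difference with respect to these values. The divided difference of $V_n$ is $-(1+o(1))/(2n)$ and that of $c_n$ is $O(n^{-2})$. Therefore
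\begin{align}\label{growth}
t_n=\left(1+\frac{1+o(1)}n\right)t_{n-1}.
\end{align}

Suppose, seeking a contradiction, that $t_n=0$ for all large $n$. Then $\tau_n$ is eventually a constant $\tau$ and, by \eqref{id} for two of the measures, $\sigma_n$ is eventually a constant $\sigma$. By \eqref{low}, $S=T-\tau X-\sigma$ annihilates all but finitely many of the orthogonal polynomials of $\mu_+$. Let $g$ be in the range of $S$. As $S$ is symmetric for $\mu_-$, the functional $f\mapsto\int fg\,d\mu_-$ vanishes on those polynomials, and so it equals $f\mapsto\int fh\,d\mu_+$ for some $h\in\PP$. The supports are compact, whence $g\,d\mu_-=h\,d\mu_+$. These measures are carried by disjoint sets, so $g=0$. Thus $T=\tau X+\sigma$, contrary to \eqref{norm}.

By \eqref{growth}, then, $t_n$ is eventually nonzero and of constant sign, and
\begin{align}\label{est1}
|t_n|=n^{1+o(1)},\quad |\tau_n|=n^{2+o(1)},\quad \tau_{n+1}/\tau_n\to1.
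\end{align}
We also have $t_n-t_{n-1}=O(t_n/n)$. Subtracting the equations \eqref{id} for $\mu_+$ and $\mu_-$, and then returning to either of them, we get
\begin{align}\label{est2}
\sigma_n-\sigma_{n-1}=O(t_n),\quad \rho_n=O(nt_n).
\end{align}

We next claim that the doubly symmetric operators on $\PP$ of height $3$ form a space of dimension at most $10$. If such an operator $S$ vanishes on $\PP_{j-1}$ and $Sx^j\neq0$, then $2j\leq\deg Sx^j\leq j+3$ by (Z). So, as $S$ runs over those that vanish on $\PP_{j-1}$, the polynomials $Sx^j$ form a space of dimension at most $\max(4-j,0)$. Summing over $j\geq0$ gives $4+3+2+1=10$, as claimed.

The twelve operators
\begin{gather*}
1,\quad X,\quad X^2,\quad X^3,\quad T,\quad XT+TX,\quad XTX,\quad X^2T+TX^2,\\[7pt]
T^2,\quad TXT,\quad T^2X+XT^2,\quad T^3
\end{gather*}
belong to this space, so they satisfy two independent linear relations. Eliminating $T^2X+XT^2$, we obtain a nontrivial relation among the other eleven. Apply it to $x^n$. The operators $T^3$, $TXT$, $XTX$, $X^2T+TX^2$ and $X^3$ contribute
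\begin{align*}
\tau_n\tau_{n+1}\tau_{n+2},\quad \tau_n\tau_{n+2},\quad \tau_{n+1},\quad \tau_n+\tau_{n+2},\quad 1,
\end{align*}
respectively, to the coefficient of $x^{n+3}$, and the others contribute nothing. By \eqref{est1}, $T^3$ and $TXT$ do not occur, and the relation has the form
\begin{align}\label{rel}
k_1(X^2T-2XTX+TX^2)+k_2T^2+k_3(XT+TX)+k_4T=\pi(X),
\end{align}
where $\deg\pi\leq3$ and the constants $k_i$ are not all zero. The coefficient of $x^{n+2}$ shows that
\begin{align*}
k_1(\sigma_n-2\sigma_{n+1}+\sigma_{n+2})+k_2\tau_n\tau_{n+1}+k_3(\tau_n+\tau_{n+1})
\end{align*}
is independent of $n$, and so $k_2=k_3=0$ by \eqref{est1} and \eqref{est2}. The coefficient of $x^{n+1}$ then shows that $k_1(\rho_n-2\rho_{n+1}+\rho_{n+2})+k_4\tau_n$ is independent of $n$. If $k_4\neq0$, then $k_1\neq0$, and summing twice gives $|\rho_n|=n^{4+o(1)}$, contrary to \eqref{est2}. Hence \eqref{rel} reduces to
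\begin{align*}
X^2T-2XTX+TX^2=2\phi(X),\quad \deg\phi\leq3.
\end{align*}
This equation determines $T$ from $T1$ and $Tx$. With $\psi=Tx$, we conclude that
\begin{align}\label{final}
Tf=\phi f''+\psi f'.
\end{align}
Moreover $\deg\phi=3$, since $\tau_n$ grows faster than $n$.

It remains to find $\mu$. From $T1=0$ we get $\int Tf\,d\mu_\pm=0$, that is, $\int(\phi h'+\psi h)\,d\mu_\pm=0$ for every $h\in\PP$. By approximation this holds for every $h\in C^1(\mathbb{R})$, so
\begin{align}\label{pearson}
(\phi\mu_\pm)'=\psi\mu_\pm
\end{align}
in the sense of distributions. On an open interval without zeros of $\phi$, every solution of \eqref{pearson} is a constant multiple of a smooth positive function. So $\phi$ vanishes at the endpoints $-1$, $\Omega$, $1$ of the supports, and we can write
\begin{align*}
\frac{\psi(x)}{\phi(x)}=\frac{\alpha+1}{x-1}+\frac{\beta+1}{x+1}+\frac{\gamma+1}{x-\Omega}.
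\end{align*}
Solving \eqref{pearson} gives \eqref{gj} away from these three points, and the exponents exceed $-1$ because $\mu$ is finite. The absolutely continuous parts of $\mu_\pm$ then satisfy \eqref{pearson} on all of $\mathbb{R}$. Hence $\psi$ vanishes at every atom of $\mu_\pm$. Since $\psi$ does not vanish at $-1$, $\Omega$ or $1$, there are no atoms, and \eqref{gj} holds.

Conversely, let $w$ be the density in \eqref{gj}, put $\phi=(x^2-1)(x-\Omega)$, and define $Tf=(\phi wf')'/w$ away from the zeros of $\phi$. This operator has the form \eqref{final} and height $1$. It is doubly symmetric because $\phi w$ tends to $0$ at $-1$, $\Omega$ and $1$. So $T-\tau_NX$ preserves $\PP_N$, and its matrix is symmetric, is tridiagonal and commutes with $M_N(\Omega)$. For $N\geq1$ it is not scalar, because $T1=0$ and $Tx\neq0$.

Finally, suppose that $\mu$ is also prolate at a second point of $(-1,1)$. Then its density is smooth and positive near $\Omega$, so $\gamma=0$ and $C$ is constant. This completes the proof.

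\section{Proof of Theorem \ref{B}}\label{secB}
The orthogonal polynomials of each measure in \eqref{list} are eigenfunctions of an operator $\Lambda x^n=\lambda_nx^n+\kappa_nx^{n-1}$ (see \cite{KLS10}), where, respectively,
\begin{align}\label{Lam}
\begin{aligned}
\lambda_n&=n(n+\alpha+\beta+1),&\kappa_n&=-\ell n(n+\alpha),\\[7pt]
\lambda_n&=n,&\kappa_n&=-\ell n(n+\alpha),\\[7pt]
\lambda_n&=(q^{-n}-1)(1-bq^{n-1}),\quad&\kappa_n&=-\ell(q^{-n}-1)(1-aq^{n-1}).
\end{aligned}
\end{align}
In the first two cases $\Lambda$ is a second order differential operator. In the third, $(\Lambda f)(x)$ is a combination of $f(x/q)$, $f(x)$ and $f(qx)$, and the coefficient of $f(x/q)$ vanishes at $x=\ell$. The matrices of Theorem \ref{P} are not scalar for large $N$, since $\lambda_N\to\infty$. If $\Omega$ does not split the measure, $M_N(\Omega)$ is itself scalar. So (c) implies (b), and clearly (b) implies (a).

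Assume (a), and let $\Omega\to0$ along the given sequence. Then $\mu_-$ has infinite support and eventually the support of $\mu_+$ has at least two points. So we have the operator $T$ of \eqref{norm}, which now depends on $\Omega$. Let $\varepsilon$ be the largest point of the support of $\mu_-$. In this section $P_n$, $c_n$, $s_n$ and $U_n$ refer to $\mu_-$, and all estimates in $\varepsilon$ are for fixed $n$. Since $\mu_-$ is carried by $[0,\varepsilon]$,
\begin{align}\label{small}
P_n=x^n-U_nx^{n-1}+O(\varepsilon^2),\quad 0\leq U_n\leq n\varepsilon,\quad c_n=O(\varepsilon^2).
\end{align}
Set $r_d=m_{d+1}/m_d$. By the Cauchy--Schwarz inequality, $0<r_0<r_1<\cdots$.

We claim that there are numbers $\tau^0_n$ and $\sigma^0_n$, independent of $\Omega$, such that
\begin{align}\label{limit}
Tx^n=T^0x^n+O(\varepsilon),\quad\text{where}\quad T^0x^n=\tau^0_nx^{n+1}+\sigma^0_nx^n.
\end{align}
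By (Z) we have $0\leq z_-\leq\varepsilon$, and then $\int Tx\,d\mu=0$ gives $z_+=r_1+O(\varepsilon)$. This settles the cases $n=0,1$, with $\tau^0_0=\sigma^0_0=0$ and $\tau^0_1=1$. For $n\geq2$ we use induction. Inserting \eqref{rec2} into
\begin{align*}
\int x^i\,TP_n\,d\mu=\int P_n\,Tx^i\,d\mu,\quad i=0,1,
\end{align*}
we obtain a linear system for $\tau_n$ and $s_n$. By \eqref{small} and the boundedness of $\tau_{n-1}$, its matrix and its right-hand side are independent of $\Omega$ up to $O(\varepsilon)$. The limiting determinant is $m_{n+1}^2-m_nm_{n+2}\neq0$. Hence $\tau_n$ and $s_n$ are constants up to $O(\varepsilon)$, and \eqref{limit} follows from \eqref{rec2} and \eqref{small}.

The operator $T^0$ is symmetric for $\mu$, that is,
\begin{align}\label{hankel}
\tau^0_jr_{i+j}+\sigma^0_j=\tau^0_ir_{i+j}+\sigma^0_i,\quad i,j\geq0.
\end{align}
Taking $i=0$ gives $\sigma^0_j=-r_j\tau^0_j$. Eliminating $\sigma^0$, we get $\tau^0_j(r_{i+j}-r_j)=\tau^0_i(r_{i+j}-r_i)$. In particular, for $i=1$,
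\begin{align}\label{tau}
\tau^0_j=\frac{r_{j+1}-r_1}{r_{j+1}-r_j},\quad j\geq1.
\end{align}
We now take $i=2$ and eliminate $\tau^0$, to obtain
\begin{align}\label{cross}
\frac{(r_{j+1}-r_1)(r_{j+2}-r_j)(r_3-r_2)}{(r_{j+1}-r_j)(r_{j+2}-r_2)(r_3-r_1)}=1,\quad j\geq3.
\end{align}
This equation determines $r_{j+2}$ from the earlier terms. It is invariant under M\"obius transformations of the $r_d$, and it is satisfied by $[d]=1+q+\dots+q^{d-1}$ in place of $r_d$.

Choose $q$ with $|q|\leq1$ and
\begin{align*}
2+q+q^{-1}=\frac{(r_3-r_1)(r_4-r_2)}{(r_2-r_1)(r_4-r_3)}.
\end{align*}
The right-hand side exceeds $1$. So either $0<q\leq1$ or $|q|=1$, and $[1],\dots,[4]$ are distinct and have the same cross ratio as $r_1,\dots,r_4$. Let $F$ be the M\"obius transformation with $r_d=F([d])$ for $1\leq d\leq4$. By \eqref{cross} and induction, $r_d=F([d])$ for all $d\geq1$. If $|q|=1$ and $q\neq1$, a subsequence of $[d]$ tends to $[2]$, which cannot happen because $r_d\geq r_3>r_2$ for $d\geq3$. Thus $0<q\leq1$.

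As $(r_d)$ is positive and increasing, for $d\geq1$ it is given by one of the expressions
\begin{align*}
\ell\,\frac{d+\alpha+1}{d+\alpha+\beta+2},\quad \ell(d+\alpha+1),\quad \ell\,\frac{1-aq^d}{1-bq^d},\quad \ell(q^{-d}-c),
\end{align*}
with real parameters, $\ell>0$, $\beta>-1$ and $0<q<1$. The last is excluded by Carleman's condition. In the other cases, let $\mu^0$ be the corresponding expression in \eqref{list}, for the moment with no further restriction on $\alpha$, $a$ and $b$. For large $d_0$, $x^{d_0}d\mu^0$ is a finite signed measure. By the beta integral, the gamma integral or the $q$-binomial theorem, its moments are proportional to those of $x^{d_0}d\mu$. These moments determine the measure: the gamma moment problem is determinate, and in the other two cases $r_d\leq\ell$, so both measures are carried by $[0,\ell]$. After rescaling $\mu$, we therefore have
\begin{align*}
\mu=\mu^0+K\delta_0,\quad K\geq0.
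\end{align*}
Since $\mu$ is positive with infinite support, in the third case all $w_k$ are positive, which means that $a\geq0$ and $b<a$. Since $\mu$ is finite, $\alpha>-1$ in the first two cases and $a<1$ in the third.

It remains to show that $K=0$. Suppose that $K>0$. By \eqref{small} and \eqref{limit} we can pass to a subsequence along which, for every $n$,
\begin{align*}
U_n/\varepsilon\to u_n\in[0,n],\quad (T-T^0)x^n/\varepsilon\to T^1x^n.
\end{align*}
Here $u_1=0$, because $U_1$ is the mean of $\mu_-$ and so $U_1\leq\varepsilon\,\mu^0([0,\varepsilon])/K$. On the other hand, by Gauss quadrature the larger zero of $P_2$ is at least $\int x^3d\mu_-/\int x^2d\mu_-$. This quotient is asymptotic to $\varepsilon(\alpha+3)/(\alpha+4)$ in the first two cases. In the third it is bounded below by a positive multiple of $\varepsilon$, because $w_{k+1}/w_k\to a<1$. Hence $u_2>0$.

Write $x^n=P_n+U_nP_{n-1}+O(\varepsilon^2)$ and apply \eqref{rec2} and \eqref{small}. We find that the coefficient of $x^{n-1}$ in $Tx^n$ is $-(\sigma^0_n-\sigma^0_{n-1})U_n+O(\varepsilon^2)$, and that all lower coefficients are $O(\varepsilon^2)$. So $T^1x^n$ is a combination of $x^{n+1}$, $x^n$ and $x^{n-1}$, and the coefficient of $x^{n-1}$ is
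\begin{align}\label{rho1}
\rho^1_n=-(\sigma^0_n-\sigma^0_{n-1})u_n.
\end{align}
By \eqref{tau}, $\tau^0_2>1$, and so $\sigma^0_2<\sigma^0_1$. Thus $\rho^1_2\neq0$ and $T^1\neq0$.

Let $\mathcal{W}$ be the space of operators $S$ that are symmetric for $\mu$, vanish on $\PP_1$, and map each $x^n$ into the span of $x^{n+1}$, $x^n$ and $x^{n-1}$. The equations $\int x^iSx^n\,d\mu=\int x^nSx^i\,d\mu$, $i=0,1,2$, have a positive definite Hankel matrix, so they determine $Sx^n$ from $Sx^2$. For $n=2$, those with $i=0,1$ determine $Sx^2$ up to a factor. Hence $\dim\mathcal{W}\leq1$. Now $T^11=0$, and $T^1x$ is a multiple of $x$ because $Tx$ is monic and $u_1=0$. Since $\int T^1x\,d\mu=0$, we get $T^1x=0$. So $T^1$ spans $\mathcal{W}$.

Let $\Lambda$ be the operator \eqref{Lam} of $\mu^0$, and set $W=\Lambda X\Lambda-\kappa_1\Lambda$. Then $Wx^n$ is a combination of $x^{n+1}$, $x^n$ and $x^{n-1}$, and the coefficient of $x^{n-1}$ is $\kappa_n(\kappa_n-\kappa_1)$. In particular, $W1=0$ and every $Wf$ vanishes at $0$. Being symmetric for $\mu^0$, $W$ is therefore symmetric for $\mu$. Choose a constant $k$ so that $(W-kT^0)x$ is a multiple of $x$. As before, this multiple is zero. Thus $W-kT^0$ belongs to $\mathcal{W}$ and is a multiple of $T^1$. By \eqref{rho1}, as $n\to\infty$,
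\begin{align*}
\kappa_n(\kappa_n-\kappa_1)=O\big(n\,|\sigma^0_n-\sigma^0_{n-1}|\big).
\end{align*}
However, by \eqref{Lam} and \eqref{tau}, both $\kappa_n$ and $\sigma^0_n=-r_n\tau^0_n$ are of exact order $n^2$ in the first two cases, and of exact order $q^{-n}$ in the third. This contradiction shows that $K=0$, and (c) follows.

\end{document}
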